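# Sampled-Data Observers and Output Feedback for 1-D Semilinear Parabolic PDEs: Arbitrary Sampling Periods and the Optimal Decay Rate

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study 1-D reaction-diffusion equations with one boundary sensor, read at most $h$ time units apart, and one boundary actuator, held constant on intervals of length $H$. The reaction term is local and globally Lipschitz. We show that a global observer and a global output feedback stabilizer exist for every Lipschitz constant and all $h,H>0$, and that both are robust to noise and disturbances. We also determine the best possible decay rate. For diffusion coefficient $p$ it is $\exp(-p\pi^2t^3/(3\ell^2)+O(t^2))$, where $\ell=h$ for estimation, $\ell=H$ for state feedback and $\ell=h+H$ for output feedback. Under periodic sampling, the matching lower bounds hold for every reaction term and every design. Versions with finite memory achieve any prescribed exponential rate. The proofs rest on a comparison principle for determinants of solutions.

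## 1. Introduction

Global sampled-data designs for semilinear parabolic PDEs usually come with two restrictions: the nonlinearity must be weak relative to the available sensors and actuators, and the sampling must be fast. In the observers of Karafyllis, Ahmed-Ali and Giri [1], both are contained in one small-gain inequality. That paper exhibits a linear equation for which every sampling period is admissible, at the price of a slower guaranteed rate, and it proposes feedback stabilization as the next step. It is natural to ask whether the two restrictions belong to the problem or to the methods, and what sampling really costs.

The distributed designs in [2] impose LMI bounds on the sampling in space and time. The emulation of boundary feedback in [3] requires small sampling periods. Global boundary stabilization of semilinear equations is obtained in [4,5,6] under bounds on the size of the nonlinearity. Arbitrary Lipschitz constants are treated in [7], in continuous time and with sensors on a partition that is refined as the constant grows. Arbitrary sampling periods are allowed in [8] for linear equations and in [9] for local stabilization. Recovery from time samples at one point has been studied for the linear heat equation [10,11], using the Dirichlet series of the solution. No such series is available for the difference of two solutions of a nonlinear equation.

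We prove that, for local reaction terms, both restrictions can be removed with one boundary sensor and one boundary actuator. The exact cost of sampling is the decay law

$$\exp\Big(-\frac{p\pi^2}{3\ell^2}\,t^3+O(t^2)\Big),\qquad \ell=\begin{cases}h&\text{for state estimation,}\\ H&\text{for state feedback,}\\ h+H&\text{for output feedback.}\end{cases}$$

The nonlinearity affects only the $O(t^2)$ term. The observer does not need to know the sampling schedule in advance, and it is optimal in this sense on each schedule. To our knowledge, the law is new even for linear equations.

Sturm's theory of zeros [12,13] suggests why the law holds. Whenever the error vanishes at the sensor, it has a multiple zero at the boundary and its number of zeros drops. An error that is invisible in the next $\nu$ samples should therefore decay like the $\nu$-th Fourier mode.

The proof works with determinants of solutions instead of zeros. It uses the positivity theorem of Karlin and McGregor [14] and a ground-state estimate of the type introduced by Davies and Simon [15]. Positivity on exterior powers has been used for delay equations [16], for tridiagonal ODEs [17], and for endpoint sampling of time-invariant linear chains [18]. Our observer is an infinite-dimensional relative of the Newton observer of Moraal and Grizzle [19]. The main new tool is Proposition 4.2, a sharp sampled observability estimate that is uniform over all time-dependent potentials with a given bound.

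Section 2 presents the designs and the main results. Section 3 contains two examples, Section 4 the proofs, and Section 5 some open questions.

**Notation:** $X=L^2(0,1)$ has inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We write $u[t]$ for the profile $u(t,\cdot)$. The letter $C$ denotes positive constants that depend only on the parameters $p,R,\delta,h$ introduced below, and on $H$ when feedback is involved. Constants $C_n$ may also depend on $n$. Both may change from line to line.

## 2. System Description and Main Results

*2.A. System Description*

Let $p>0$ and consider

$$u_t=pu_{xx}+f(t,x,u)+v(t,x),\qquad t>0,\ x\in(0,1),\qquad u[0]=u_0\in X. \tag{2.1}$$

Each end carries a Neumann or a Dirichlet condition, and the choice determines a boundary functional $\gamma_0$ or $\gamma_1$:

$$u_x(t,0)=0,\quad \gamma_0g:=g(0),\qquad\text{or}\qquad u(t,0)=0,\quad \gamma_0g:=g'(0); \tag{2.2}$$

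$$pu_x(t,1)=U(t),\quad \gamma_1g:=g(1),\qquad\text{or}\qquad pu(t,1)=U(t),\quad \gamma_1g:=-g'(1). \tag{2.3}$$

All four combinations are allowed. The measurements are the real numbers

$$y_j=\gamma_0u[t_j]+\xi(t_j),\qquad j=1,2,\dots \tag{2.4}$$

The control $U$, the unknown noise $\xi$ and the unknown disturbance $t\mapsto v[t]\in X$ are measurable and locally bounded. We set $\omega(t)=|\xi(t)|+\|v[t]\|$ and assume the following.

**(H1)** *The function $f$ is known and measurable, $t\mapsto\|f(t,\cdot,0)\|$ is locally bounded, and $|f(t,x,r)-f(t,x,r')|\le R|r-r'|$ for some $R\ge0$.*

**(H2)** *We have $t_0=0$ and $\delta\le t_j-t_{j-1}\le h$ for all $j\ge1$, where $0<\delta\le h$.*

No relation between $p$, $R$ and $h$ is assumed.

Let $B=-p\,d^2/dx^2$ with the homogeneous boundary conditions. Its eigenvalues are $\lambda_k=p\pi^2(k+\alpha)^2$, $k\ge0$, where $2\alpha$ is the number of Dirichlet ends. The normalized eigenfunctions $\phi_k$ are positive multiples of $\cos((k+\alpha)\pi x)$ or $\sin((k+\alpha)\pi x)$, according to (2.2). In particular, $\phi_0>0$ on $(0,1)$ and $1\le\gamma_0\phi_k\le C(k+1)$. Put $E_n=\operatorname{span}\{\phi_0,\dots,\phi_{n-1}\}$ and $E_0=\{0\}$.

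Solutions are mild solutions in $C^0([0,\infty);X)$:

$$u[t]=e^{-tB}u_0+\int_0^te^{-(t-s)B}\big(f(s,\cdot,u[s])+v[s]\big)ds+\int_0^tG(t-s)U(s)\,ds, \tag{2.5}$$

where $G(t)\in X$ is defined by $\langle G(t),g\rangle=\gamma_1e^{-tB}g$. The eigenfunction expansion gives $\|e^{-tB}g\|_{C^1}\le C(1+t^{-3/4})\|g\|$. Hence (2.5) has a unique global solution, which on bounded time intervals is a Lipschitz function of $u_0,v,U$. For $t>0$, the first two terms of (2.5) belong to $C^1([0,1])$ and the third is smooth on $[0,1)$. Thus (2.4) is well defined.

*2.B. The Sampled-Data Observer*

Fix an initial guess $w_0\in X$. For $g\in X$, let $w^g$ solve (2.1)–(2.3) with $v=0$, the known input $U$ and the initial state $w_0+g$. At time $t_n$, the observer solves $n$ equations in $n$ unknowns:

$$\text{find }g_n\in E_n\text{ such that }\gamma_0w^{g_n}[t_j]=y_j,\quad j=1,\dots,n. \tag{2.6}$$

Its estimate is $w[t]=w^{g_n}[t]$ for $t\in[t_n,t_{n+1})$.

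*2.C. The Sampled-Data Feedback*

Fix $H>0$. A *held input* is an input with $U(t)=U_k$ on $[kH,(k+1)H)$. Given integers $0\le k<N$ and $g\in X$, consider the solution with $v=0$ and $u[kH]=g$. We again solve a square system:

$$\text{find }U_k,\dots,U_{N-1}\text{ such that }u[NH]\perp E_{N-k}. \tag{2.7}$$

The feedback with terminal time $NH$ is $K_k^N(g):=U_k$.

*2.D. Main Results*

Let $\nu(r,t)$ be the number of sampling times in $(r,t]$. Define

$$\Gamma(s,t)=p\pi^2\int_s^t\nu(r,t)^2dr,\qquad \sigma_\ell^\pm(s)=\exp\Big(-\frac{p\pi^2s^3}{3\ell^2}\pm C(1+s)^2\Big). \tag{2.8}$$

Since $\nu(r,t)>(t-r)/h-1$, we have

$$\Gamma(s,t)\ge\frac{p\pi^2(t-s)^3}{3h^2}-C(1+t-s)^2. \tag{2.9}$$

For $t_j=jh$, the reverse inequality holds with $+C$ in place of $-C$. Each estimate below is asserted for a sufficiently large $C$.

**Theorem 2.1 (Observer).** *Assume (H1), (H2). For all $w_0$, $U$, $n$ and $y_1,\dots,y_n$, problem (2.6) has exactly one solution. For all $u_0,w_0,U,v,\xi$ and $t\ge0$,*

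$$\|w[t]-u[t]\|\le\rho(0,t)\|w_0-u_0\|+\sup_{0\le s\le t}\rho(s,t)\,\omega(s), \tag{2.10}$$

*where $\rho(s,t)=\exp(-\Gamma(s,t)+C(1+t-s)^2)$. In particular, (2.10) holds with $\sigma_h^+(t-s)$ in place of $\rho(s,t)$.*

**Theorem 2.2 (State and Output Feedback).** *Assume (H1), (H2) and $f(t,x,0)\equiv0$, and let $H>0$.*

**(a)** *Problem (2.7) has exactly one solution. The maps $K_k^N$ vanish at $0$ and are Lipschitz, uniformly in $k,N$. Along some sequence $N_i\to\infty$ they converge pointwise, for every $k$, to maps $K_k:X\to\mathbb R$.*

**(b)** *For any such limit, the state feedback $U_k=K_k(u[kH])$ gives, for all $u_0,v$ and $t\ge0$,*

$$\|u[t]\|+|U(t)|\le\sigma_H^+(t)\|u_0\|+\sup_{0\le s\le t}\sigma_H^+(t-s)\|v[s]\|. \tag{2.11}$$

**(c)** *The output feedback $U_k=K_k(w[kH])$ gives, for all $u_0,w_0,v,\xi$ and $t\ge0$,*

$$\|u[t]\|+|U(t)|\le\sigma_{h+H}^+(t)\big(\|u_0\|+\|w_0\|\big)+\sup_{0\le s\le t}\sigma_{h+H}^+(t-s)\,\omega(s). \tag{2.12}$$

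*With $K_k^N$ in place of $K_k$, the same estimates hold on $[0,NH)$.*

**Theorem 2.3 (Optimality).** *Assume (H1), (H2), $v=0$ and $\xi=0$. In (b) and (c), assume also that $f(t,x,0)\equiv0$ and that $T=NH$ for an integer $N\ge1$.*

**(a)** *Let $u$ be any solution and let $T\ge0$. Every neighborhood of $u_0$ contains a state $\tilde u_0\ne u_0$ whose solution $\tilde u$, with the same input, produces the same measurements on $(0,T]$ and satisfies*

$$\|\tilde u[T]-u[T]\|\ge\exp\big(-\Gamma(0,T)-C(1+T)^2\big)\|\tilde u_0-u_0\|.$$

**(b)** *If $u_0$ is a multiple of $\phi_0$, then $\|u[T]\|\ge\sigma_H^-(T)\|u_0\|$ for every held input.*

**(c)** *Let $t_j=jh$. Let each $U_k$ be an arbitrary function of the measurements taken in $(0,kH]$ that vanishes when all of them vanish. Then every neighborhood of $0$ contains a state $u_0\ne0$ whose closed-loop solution satisfies $\|u[T]\|\ge\sigma_{h+H}^-(T)\|u_0\|$.*

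The size of (2.6) grows with time. It can be kept bounded if an exponential rate suffices. The *observer with memory $N$* is the observer of Section 2.B, restarted at $t_N,t_{2N},\dots$ with the current estimate as its new initial guess. The *feedback with horizon $N$* uses $K_k^{(i+1)N}$ for $iN\le k<(i+1)N$.

**Corollary 2.4 (Finite Memory, Non-Local Terms and Outputs).** *For every $\kappa>0$ there exist $N,M,\varepsilon>0$, depending only on $\kappa,p,R,\delta,h,H$, with the following properties.*

**(a)** *For the observer with memory $N$ and the feedback with horizon $N$, estimates (2.10)–(2.12) hold under their respective hypotheses, with $\rho(s,t)$ and $\sigma_\ell^+(t-s)$ replaced by $Me^{-\kappa(t-s)}$.*

**(b)** *Suppose that $x=0$ is a Neumann end. Add to (2.1) a term $\mathcal G(u[t])$, where $\mathcal G:X\to X$ has Lipschitz constant at most $\varepsilon$. Replace $\gamma_0$ in (2.4) by $\langle\chi,\cdot\rangle$, where $0\le\chi\in X$ has integral $1$ and support in $[0,\varepsilon]$. If the same changes are made in the observer with memory $N$, it remains well defined and satisfies the observer estimate in (a).*

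**Remark 2.5:** **(a)** No estimator can distinguish the two solutions in Theorem 2.3(a). Hence the exponent $\Gamma(0,t)$ in (2.10) is optimal for every $f$ and every schedule, up to $O((1+t)^2)$.

**(b)** The lower bound in (H2) is harmless. If only the bound $h$ is known, discard each sample that arrives less than $\delta$ after the last retained one. Then (H2) holds with $h+\delta$ in place of $h$.

**(c)** The equations (2.6) need not be solved exactly, because a residual enters the error estimate in the same way as measurement noise.

## 3. Illustrative Examples

The first example shows the designs in familiar cases. The second shows that arbitrary non-local outputs and non-local terms cannot be admitted.

**Example 3.1:** Let $f=qu$ with $q\in\mathbb R$. Set

$$z_i=e^{(q-\lambda_i)H},\qquad b_i=\gamma_1\phi_i\int_0^He^{(q-\lambda_i)s}ds.$$

For $k=0$, condition (2.7) says that the polynomial $\sum_{j<N}U_jz^{N-1-j}$ takes the value $-z_i^N\langle g,\phi_i\rangle/b_i$ at $z_i$ for each $i<N$. Lagrange's formula gives its leading coefficient:

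$$K_0^N(g)=-\sum_{i<N}\frac{z_i}{b_i}\prod_{l<N,\ l\ne i}\Big(1-\frac{z_l}{z_i}\Big)^{-1}\langle g,\phi_i\rangle.$$

The products converge as $N\to\infty$ and are bounded uniformly in $i,N$, while $z_i/b_i$ is summable. So in this case no subsequence is needed, and $K_k$ is an explicit bounded linear functional independent of $k$. It is an infinite-dimensional deadbeat gain.

After reflection in $x$, Theorem 2.1 covers Example 3.2 of [1] for every reaction coefficient and every $h$. It also applies to the Allen–Cahn term $f=r(u-u^3)$ for any $r>0$, when $U=0$, $v=0$ and $|u_0|\le L$ with $L\ge1$. Indeed, $|u|\le L$ by the maximum principle, so $f$ may be truncated outside $[-L,L]$. ◁

**Example 3.2:** Take Neumann conditions, $U=0$, and the non-local outputs $\langle\chi_i,u[t]\rangle$, where $\chi_1,\dots,\chi_m\in X$ are arbitrary linearly independent kernels. We construct a linear reaction term for which no observer exists, even with continuous measurements.

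By the Hobby–Rice theorem [20], some step function $\zeta$ with values $\pm1$ and finitely many jumps is orthogonal to all $\chi_i$. Choose smooth functions $\psi_j$, supported away from the jumps and the endpoints, with $\langle\chi_i,\psi_j\rangle=\delta_{ij}$. Within distance $\epsilon$ of each jump, replace $\zeta$ by a smooth monotone transition that is affine near its only zero. Call the result $\zeta_\epsilon$ and put

$$\varphi=\zeta_\epsilon-\sum_i\langle\chi_i,\zeta_\epsilon\rangle\psi_i.$$

For small $\epsilon$, the correction is uniformly small and is supported where $|\zeta_\epsilon|=1$. Thus $\varphi$ is constant near the endpoints and $\varphi''=0$ near each zero of $\varphi$. Consequently $a=1-p\varphi''/\varphi$ is smooth. For $f=a(x)u$, the growing solution $e^t\varphi$ has identically zero outputs.

Large non-local terms defeat the boundary sensor as well. Let $\varphi$ be smooth and compactly supported in $(0,1)$, with $\|\varphi\|=1$. For $f=0$ and $\mathcal G(u)=\langle u,\varphi\rangle(\varphi-p\varphi'')$, the solution $e^t\varphi$ vanishes at $x=0$. Some restriction is therefore unavoidable, both in the setting of [1] and in Corollary 2.4(b). ◁

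## 4. Proofs of Main Results

For two solutions $u,\tilde u$ we can write $f(t,x,\tilde u)-f(t,x,u)=a(t,x)(\tilde u-u)$, where $a$ is measurable and $|a|\le R$. We call $a$ their *secant potential*. Accordingly, we first study

$$e_t=pe_{xx}+a(t,x)e,\qquad |a|\le R, \tag{4.1}$$

with homogeneous boundary conditions. All constants will be independent of $a$. By Duhamel's formula, the evolution operator $S(t,s)$ of (4.1) satisfies

$$\|S(t,s)g\|\le e^{R(t-s)}\|g\|,\qquad \|S(t,s)g\|_{C^1}\le C(t-s)^{-3/4}\|g\|\quad(0<t-s\le2h). \tag{4.2}$$

**Determinants.** Let $\Omega_m=\{0<x_1<\dots<x_m<1\}$, $X_m=L^2(\Omega_m)$ and $X_0=\mathbb R$. Write $g_1\wedge\dots\wedge g_m$ for the function $\det[g_i(x_j)]$ on $\Omega_m$. The increasing $m$-fold wedge products of an orthonormal basis of $X$ form an orthonormal basis of $X_m$. The operator $S(t,s)$ acts on $X_m$ factor by factor, and as the identity on $X_0$.

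For a linear functional $c$, let $\iota_c$ apply $c$ in the variable $x_1$:

$$\iota_c(g_1\wedge\dots\wedge g_m)=\sum_i(-1)^{i-1}c(g_i)\,g_1\wedge\dots\wedge\widehat{g_i}\wedge\dots\wedge g_m,$$

where the hat marks an omitted factor. For bounded $c$, $W\in X_m$ and $g\in X$,

$$\|\iota_cW\|\le\|c\|\|W\|,\qquad\|W\wedge g\|\le\|W\|\|g\|, \tag{4.3}$$

$$\iota_cS=S\iota_{cS},\qquad\iota_c(W\wedge g)=(\iota_cW)\wedge g+(-1)^mc(g)W. \tag{4.4}$$

To see (4.3), use an orthonormal basis whose first vector is parallel to $g$, or to the vector representing $c$. The identities (4.4) follow from the definition.

We abbreviate $\iota=\iota_{\gamma_0}$. We apply $\iota$ only to finite sums of wedge products of $C^1$ functions, which vanish at $0$ in the Dirichlet case. On such functions, $W\ge0$ implies $\iota W\ge0$, because $\iota W$ is the limit of $W(\epsilon,\cdot)$ or of $W(\epsilon,\cdot)/\epsilon$ as $\epsilon\downarrow0$.

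The ratio $\phi_k/\phi_0$ is a polynomial of degree $k$ in $\cos\pi x$. By Vandermonde's formula, the sign in

$$\Phi_m=\pm\,\phi_0\wedge\dots\wedge\phi_{m-1}$$

can therefore be chosen so that $\Phi_m>0$ on $\Omega_m$. Put $\Lambda_m=\lambda_0+\dots+\lambda_{m-1}$, $\Phi_0=1$, $\Lambda_0=0$, and define $\mu(W)=\langle W,\Phi_m\rangle$ for $W\in X_m$.

**Lemma 4.1:** *Let $m\ge1$, $t>s$ and $0\le W\in X_m$.*

**(a)** *The norm of $S(t,s)$ on $X_m$ is at most $e^{(mR-\Lambda_m)(t-s)}$. Moreover, $S(t,s)W\ge0$ and*

$$\mu(S(t,s)W)\ge e^{-(mR+\Lambda_m)(t-s)}\mu(W).$$

**(b)** *For each $\tau>0$ there is $A=A(p,\tau)$, independent of $m$, such that for $t-s\ge\tau$*

$$A^{-1}e^{-mR(t-s)}\mu(W)\Phi_m\le e^{\Lambda_m(t-s)}S(t,s)W\le Ae^{mR(t-s)}\mu(W)\Phi_m.$$

**Proof:** (a) Extend $W$ antisymmetrically to $(0,1)^m$. Then $Z=S(\cdot,s)W$ solves

$$Z_t=p\Delta Z+\Big(\sum_ia(t,x_i)\Big)Z.$$

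For $a=0$, the evolution $S^0(t-s)$ is the heat semigroup of $\Omega_m$, with Dirichlet conditions on the faces $x_i=x_{i+1}$ and the given conditions on $x_1=0$ and $x_m=1$. It preserves positivity, and its kernel is positive in $\Omega_m\times\Omega_m$ by the strong maximum principle (cf. [14]). It is self-adjoint, with largest eigenvalue $e^{-\Lambda_m(t-s)}$ and corresponding eigenfunction $\Phi_m$.

The potential is bounded by $mR$, which gives the norm bound. After adding $mR$, the potential takes values in $[0,2mR]$. Termwise comparison of the iterated Duhamel series then yields

$$e^{-mR(t-s)}S^0(t-s)W\le S(t,s)W\le e^{mR(t-s)}S^0(t-s)W. \tag{4.5}$$

Pairing with $\Phi_m$ completes the proof of (a).

(b) By (4.5), positivity and the semigroup property, it suffices to treat $a=0$ and $t-s=\tau$. For $J=(k_0<\dots<k_{m-1})$, put $\Phi_J=\phi_{k_0}\wedge\dots\wedge\phi_{k_{m-1}}$ and $\lambda_J=\sum_i\lambda_{k_i}$. The kernel of $S^0(\tau)$ is $e^{-\Lambda_m\tau}\Phi_m(x)\Phi_m(y)Q_\tau(x,y)$, where

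$$Q_\tau(x,y)=\sum_Je^{-(\lambda_J-\Lambda_m)\tau}\,\frac{\Phi_J(x)}{\Phi_m(x)}\,\frac{\Phi_J(y)}{\Phi_m(y)}.$$

We must show that $A^{-1}\le Q_\tau\le A$.

The integers $n_i=k_i-i$ are nonnegative and nondecreasing. Let $d=\sum_in_i$. Chebyshev's sum inequality gives $\sum_in_i(2i+1)\ge md$, and the Cauchy–Schwarz inequality gives $\sum_in_i^2\ge d^2/m$. Hence

$$\lambda_J-\Lambda_m\ge p\pi^2\sum_in_i(2i+n_i)\ge p\pi^2\max(md,\,d^2/m).$$

Weyl's character formula [21, §24.2] identifies $\Phi_J/\Phi_m$, up to sign, as follows.

- For $\alpha=1$ and $\alpha=1/2$, it is the irreducible character with highest weight $(n_{m-1},\dots,n_0)$ of the compact group $Sp(2m)$ and $SO(2m+1)$, respectively.
- For $\alpha=0$, it is the mean of the irreducible characters of $SO(2m)$ with highest weights $(n_{m-1},\dots,\pm n_0)$, multiplied by $\sqrt2$ if $n_0>0$.

The characters are evaluated at the angles $\pi x_i$, or at $\pi(1-x_i)$ if only the right end is Dirichlet. All these representations occur in the $d$-th tensor power of the standard representation [21, §§17.3, 19.5]. A character is bounded by its degree, so $|\Phi_J/\Phi_m|\le\sqrt2(2m+1)^d$. Since $d\ge1$ has at most $2^{d-1}$ partitions,

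$$|Q_\tau-1|\le\sum_{d\ge1}\big(2(2m+1)^2\big)^d\exp\big(-p\pi^2\tau\max(md,d^2/m)\big).$$

The right side is at most $1/2$ for all $m\ge m_0(p,\tau)$.

For each of the finitely many remaining $m$, the series converges uniformly for every $\tau>0$. Thus $Q_\tau$ extends to a continuous nonnegative function on $\overline\Omega_m\times\overline\Omega_m$. For all $x,y\in\overline\Omega_m$, orthonormality gives $\int Q_\tau(x,z)\Phi_m(z)^2dz=1$ and

$$Q_\tau(x,y)=\iint Q_{\tau/3}(x,z)Q_{\tau/3}(z,z')Q_{\tau/3}(z',y)\,\Phi_m(z)^2\Phi_m(z')^2\,dz\,dz'.$$

The middle factor is positive in the interior. Hence $Q_\tau>0$ on the whole compact set, and the two bounds follow. ◁

We have $\iota\Phi_m\ge0$, $\mu(\iota\Phi_m)=\gamma_0\phi_{m-1}\ge1$ and $\|\iota\Phi_m\|^2=\sum_{k<m}(\gamma_0\phi_k)^2\le Cm^3$. Apply $\iota$ to the inequalities of Lemma 4.1(b). If $0\le W\in X_m$ is a finite sum of wedge products and $\delta/4\le t-s\le2h$, we find that $W'=\iota S(t,s)W$ satisfies

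$$W'\ge0,\qquad\mu(W')\ge e^{-Cm-\Lambda_m(t-s)}\mu(W),\qquad\|W'\|\le e^{Cm}\mu(W'). \tag{4.6}$$

**The sampled observability estimate.** Let $\Delta_j=t_j-t_{j-1}$ and $S_j=S(t_j,t_{j-1})$. We consider two kinds of samples:

$$c_jg=\gamma_0S_jg\quad\text{(point samples)},\qquad c_jg=\frac1{\Delta_j}\int_{t_{j-1}}^{t_j}\gamma_0S(s,t_{j-1})g\,ds\quad\text{(mean samples)}.$$

Mean samples are dual to held inputs. In both cases $\|c_j\|\le C$ by (4.2). Put $Y_j=c_jS(t_{j-1},0)$.

**Proposition 4.2:** *Assume (H2) and let $n\ge0$. For either kind of samples, the following hold.*

**(a)** *The map $(Y_1,\dots,Y_n):E_n\to\mathbb R^n$ is invertible, and its inverse has norm at most $C_n$.*

**(b)** *Suppose that $e_0\in d_0+E_n$, and that $e_j=S_je_{j-1}+d_j$ and $c_je_{j-1}=\eta_j$ for $j=1,\dots,n$. Then, with $\eta_0=0$,*

$$\|e_n\|\le\sum_{j=0}^n\exp\big(-\Gamma(t_j,t_n)+C(n-j+1)^2\big)\big(\|d_j\|+|\eta_j|\big).$$

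**(c)** *The elements $g\in E_{n+1}$ with $Y_1g=\dots=Y_ng=0$ form a line. For each of them, $S(t_n,0)g$ does not change sign and*

$$|\langle S(t_n,0)g,\phi_0\rangle|\ge\exp\big(-\Gamma(0,t_n)-C(n+1)^2\big)\|g\|.$$

**Proof:** Define $T_j=S_j\iota_{c_j}$, which maps $X_m$ to $X_{m-1}$ for every $m\ge1$. By (4.4),

$$T_n\cdots T_1=S(t_n,0)\,\iota_{Y_n}\cdots\iota_{Y_1}. \tag{4.7}$$

Also by (4.4), for point samples and mean samples respectively,

$$T_j=\iota S_j,\qquad T_j=\frac1{\Delta_j}\int_{t_{j-1}}^{t_j}S(t_j,s)\,\iota\,S(s,t_{j-1})\,ds. \tag{4.8}$$

Thus $T_j$ preserves the class of nonnegative finite sums of wedge products. Let $\theta=0$ for point samples and $\theta=1$ for mean samples, and put

$$\beta_j(m)=\exp(-\Lambda_{m-\theta}\Delta_j).$$

*Step 1: An upper bound.* We claim that

$$\|T_j\|_{X_m\to X_{m-1}}\le e^{Cm}\beta_j(m). \tag{4.9}$$

For mean samples, this follows from the definition of $T_j$, (4.3) and Lemma 4.1(a) on $X_{m-1}$. For point samples, let $r=t_j-\delta/m$ and write

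$$T_j=S(t_j,r)\,\iota_{\gamma_0S(t_j,r)}\,S(r,t_{j-1}).$$

The same estimates and (4.2) bound its norm by $Cm^{3/4}\exp(mRh-\Lambda_m\Delta_j+\lambda_{m-1}\delta/m)$. This proves (4.9).

*Step 2: A lower bound for nonnegative functions.* Let $0\le W\in X_m$ be a finite sum of wedge products and let $1\le k\le m$. We claim that

$$\mu(T_{j+k}\cdots T_{j+1}W)\ge e^{-Cm^2}\mu(W)\prod_{i=1}^k\beta_{j+i}(m-i+1). \tag{4.10}$$

For point samples, iterate (4.6). For mean samples, (4.8) expresses $T_{j+k}\cdots T_{j+1}W$ as the average, over $s_i\in(t_{j+i-1},t_{j+i})$, of the nonnegative functions

$$S(t_{j+k},s_k)\,\iota S(s_k,s_{k-1})\cdots\iota S(s_1,t_j)W. \tag{4.11}$$

Keep only the times with

$$\delta/4\le s_1-t_j\le\delta/2,\qquad s_i-t_{j+i-1}\le\delta/(2m)\quad(i\ge2).$$

They form a fraction at least $(\delta/(4hm))^k\ge e^{-Cm^2}$ of the total. For these times, each $\iota$ in (4.11) follows an evolution of duration between $\delta/4$ and $2h$. By (4.6) and Lemma 4.1(a), the value of $\mu$ at (4.11) is at least

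$$e^{-Cm^2}\mu(W)\exp\Big(-\sum_{i=1}^k\Lambda_{m-i}\Delta_{j+i}-\sum_{i=1}^k\lambda_{m-i}(s_i-t_{j+i-1})\Big).$$

The last sum is at most $\lambda_m\delta\le Cm^2$, which proves (4.10).

*Step 3: Control of the norm by $\mu$.* Put $W_0=\Phi_n$ and $W_j=T_jW_{j-1}\in X_{n-j}$. Then $W_j\ge0$, and we claim that

$$\|W_j\|\le e^{C(n-j+1)}\mu(W_j). \tag{4.12}$$

This is trivial for $j=0$ and $j=n$. For point samples it follows from (4.6).

For mean samples, $W_j$ is an average of functions $S(t_j,s_j)\iota S(s_j,s_{j-1})W''$ with $0\le W''\in X_{n-j+1}$, where $s_0=0$. Since $\mu$ is linear, it suffices to prove (4.12) for each of them. We have $\delta\le t_j-s_{j-1}\le2h$. If $t_j-s_j\ge\delta/2$, use Lemma 4.1(b). Otherwise $s_j-s_{j-1}\ge\delta/2$, so (4.6) applies at time $s_j$. By Lemma 4.1(a), the remaining evolution increases the ratio of the norm to $\mu$ by at most $e^{2(n-j)Rh}$. This proves (4.12).

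*Step 4: Proof of (a).* Define

$$b_j=\prod_{i=j+1}^n\beta_i(n-i+1),\qquad b_j'=\prod_{i=j+1}^n\beta_i(n-i+2).$$

We have $\log(b_j/b_j')=\sum_{i>j}\lambda_{n-i+1-\theta}\Delta_i$, whereas $\Gamma(t_j,t_n)=p\pi^2\sum_{i>j}(n-i+1)^2\Delta_i$. Therefore

$$\big|\log(b_j/b_j')-\Gamma(t_j,t_n)\big|\le C(n-j+1)^2. \tag{4.13}$$

Let $D=W_n\in\mathbb R$. By (4.10) and (4.12),

$$b_j\|W_j\|\le e^{C(n-j+1)^2}D,\qquad j=0,\dots,n. \tag{4.14}$$

In particular, $D\ge e^{-C(n+1)^2}b_0\ge1/C_n$. By (4.7), $D=|\det[Y_j\phi_k]|$. The entries of this matrix are bounded by $C_n$, so Cramer's rule gives (a).

*Step 5: Proof of (b).* Put $Z_j=W_j\wedge e_j\in X_{n-j+1}$. Since $\Phi_n\wedge g=0$ for $g\in E_n$, we have $Z_0=W_0\wedge d_0$. Moreover $Z_n=De_n$, and (4.4) gives

$$Z_j=T_jZ_{j-1}+W_j\wedge d_j+(-1)^{n-j}\eta_jS_jW_{j-1}.$$

Solving this recursion and using (4.3) and (4.9), we obtain

$$D\|e_n\|\le\sum_{j=0}^ne^{C(n-j+1)^2}b_j'\big(\|W_j\|\|d_j\|+|\eta_j|\|S_jW_{j-1}\|\big),$$

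where the last term is absent for $j=0$. Lemma 4.1(a) gives

$$b_j\|S_jW_{j-1}\|\le e^{C(n-j+1)}b_{j-1}\|W_{j-1}\|.$$

Now (b) follows from (4.14) and (4.13).

*Step 6: Proof of (c).* By (a), the set in question is a line. It contains $g_*=\iota_{Y_n}\cdots\iota_{Y_1}\Phi_{n+1}$, because $Y_jg_*$ is a determinant with two equal rows. By (4.7) and (4.10),

$$S(t_n,0)g_*\ge0,\qquad\langle S(t_n,0)g_*,\phi_0\rangle\ge e^{-C(n+1)^2}b_0'.$$

In particular, $g_*\ne0$. Up to sign, the coefficient of $\phi_k$ in $g_*$ is

$$T_n\cdots T_1(\phi_0\wedge\dots\wedge\widehat{\phi_k}\wedge\dots\wedge\phi_n).$$

Hence $\|g_*\|\le e^{C(n+1)^2}b_0$ by (4.9), and (4.13) completes the proof. ◁

We pass to the nonlinear problems by means of the following fact.

**(I)** *A continuous map $\Psi:\mathbb R^n\to\mathbb R^n$ that satisfies $|\Psi(z)-\Psi(z')|\ge c|z-z'|$ for some $c>0$ is bijective.*

Indeed, $\Psi$ is injective and has closed range, and its range is open by invariance of domain.

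**Proof of Theorem 2.1:** For $g,g'\in E_n$, the difference $w^g-w^{g'}$ solves (4.1) with the secant potential and the initial state $g-g'$. Proposition 4.2(a) is uniform in the potential. Therefore (I) applies to $g\mapsto(\gamma_0w^g[t_j])_{j=1}^n$, and (2.6) has a unique solution.

Fix $t\in[t_n,t_{n+1})$ and let $e=w^{g_n}-u$. On $[0,t]$, this function solves (4.1) with the secant potential and the source $-v$. Moreover, $\gamma_0e[t_j]=\xi(t_j)$ for $1\le j\le n$. Thus Proposition 4.2(b) applies to $e_j=e[t_j]$, with point samples and

$$d_0=w_0-u_0,\qquad d_j=-\int_{t_{j-1}}^{t_j}S(t_j,s)v[s]\,ds,\qquad\eta_j=\xi(t_j)-\gamma_0d_j.$$

By (4.2), for $j\ge1$,

$$\|d_j\|+|\eta_j|\le C\sup_{[t_{j-1},t_j]}\omega,\qquad\|e[t]\|\le C\|e_n\|+C\sup_{[t_n,t]}\omega.$$

For $s\in[t_{j-1},t_j]$, we have $n-j\le(t-s)/\delta$ and

$$\Gamma(s,t)\le\Gamma(t_j,t_n)+p\pi^2h(n-j+1)^2.$$

Also, $\Gamma(0,t)=\Gamma(0,t_n)$, and $\Gamma(s,t)=0$ for $s\ge t_n$. By increasing $C$ we can extract the summable factor $2^{-(n-j+1)}$ from the $j$-th term of Proposition 4.2(b) and replace the sum over $j\ge1$ by a supremum. This gives (2.10). The last assertion follows from (2.9). ◁

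**Proof of Theorem 2.2:** *Duality.* Fix $k<N$ and put $n=N-k$. Consider two solutions on $[kH,NH]$ with held inputs and $v=0$. Let $\bar e_l$ be their difference at time $lH$, let $V_l$ be the difference of their input values, and let $S$ correspond to their secant potential. For $j=1,\dots,n$ and $l=N-j$, set

$$\hat S_j=S((l+1)H,lH)^*,\qquad\hat c_j\zeta=\frac1H\int_{lH}^{(l+1)H}\gamma_1S((l+1)H,s)^*\zeta\,ds.$$

Pairing (2.5) with the adjoint solution gives the usual duality identity

$$\langle\bar e_{N-j+1},\zeta\rangle=\langle\bar e_{N-j},\hat S_j\zeta\rangle+HV_{N-j}\,\hat c_j\zeta,\qquad\zeta\in X. \tag{4.15}$$

The substitution $(t,x)\mapsto(NH-t,1-x)$ turns the adjoint equation into an equation of the form (4.1), with the two boundary conditions interchanged. It sends $\gamma_1$ to $\gamma_0$, and it sends $E_n$ and $\phi_0$ to their counterparts. Hence Proposition 4.2 applies to $\hat S_j,\hat c_j$, with mean samples and $\delta=h=H$.

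*Solvability of (2.7).* If $\bar e_k=0$, iterating (4.15) gives

$$\langle\bar e_N,\zeta\rangle=H\sum_{j=1}^nV_{N-j}\,\hat c_j\hat S_{j-1}\cdots\hat S_1\zeta.$$

Let $\zeta$ range over $E_n$. By Proposition 4.2(a), $|V|$ is at most $C_n$ times the norm of the projection of $\bar e_N$ onto $E_n$. By (I), problem (2.7) has a unique solution. Uniqueness gives $K_k^N(0)=0$.

*Lipschitz bounds.* Suppose now that both solutions satisfy (2.7), with possibly different initial states. Then $\bar e_N\perp E_n$. Given arbitrary $d_j\in X$ and $\eta_j\in\mathbb R$, Proposition 4.2(a) provides $z_0\in d_0+E_n$ such that the sequence $z_j=\hat S_jz_{j-1}+d_j$ satisfies $\hat c_jz_{j-1}=\eta_j$ for $j=1,\dots,n$. Summing (4.15) with $\zeta=z_{j-1}$ yields

$$\sum_{j=0}^n\langle\bar e_{N-j},d_j\rangle-H\sum_{j=1}^nV_{N-j}\eta_j=\langle\bar e_k,z_n\rangle.$$

Take only one of the data $d_j,\eta_j$ to be nonzero, and bound $z_n$ by Proposition 4.2(b). Since $n-j=l-k$ for $l=N-j$, we obtain

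$$\|\bar e_l\|\le\sigma_H^+((l-k)H)\|\bar e_k\|\quad(k\le l\le N),\qquad|V_k|\le C\|\bar e_k\|. \tag{4.16}$$

Thus the maps $K_k^N$ are uniformly Lipschitz. Since $X$ is separable, a diagonal argument gives the sequence $N_i$. This proves (a).

*The closed loop.* Let $F_k^N(g)$ be the state at time $(k+1)H$ reached from $u[kH]=g$ with the input $K_k^N(g)$ and $v=0$. Since $E_{N-k-1}\subset E_{N-k}$, the tail of the solution of (2.7) solves the same problem at the next step. By uniqueness, the feedbacks $K_k^N,\dots,K_{N-1}^N$ reproduce that solution. Therefore (4.16) says that

$$\operatorname{Lip}(F_{l-1}^N\circ\dots\circ F_k^N)\le\sigma_H^+((l-k)H),\qquad k\le l\le N. \tag{4.17}$$

The maps $F_k^{N_i}$ are uniformly Lipschitz and converge pointwise to the maps $F_k$ associated with $K_k$. Hence (4.17) holds for the $F_k$ and all $l\ge k$.

Now apply $U_k=K_k(u[kH]+\epsilon_k)$ with arbitrary $\epsilon_k\in X$. Then $u[(k+1)H]=F_k(u[kH])+r_k$, where

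$$\|r_k\|\le C\|\epsilon_k\|+C\sup_{kH\le s\le(k+1)H}\|v[s]\|.$$

Since $F_k(0)=0$, telescoping and (4.17) give

$$\|u[lH]\|\le\sigma_H^+(lH)\|u_0\|+\sum_{k<l}\sigma_H^+((l-k-1)H)\|r_k\|.$$

For $t\in[lH,(l+1)H)$, the quantity $\|u[t]\|+|U(t)|$ is at most $C(\|u[lH]\|+\|\epsilon_l\|+\sup_{[lH,t]}\|v\|)$. Increasing $C$ absorbs bounded shifts in the argument of $\sigma_H^+$ and, as before, turns the sum into a supremum. We obtain

$$\|u[t]\|+|U(t)|\le\sigma_H^+(t)\|u_0\|+\sup_{s\le t}\sigma_H^+(t-s)\|v[s]\|+\max_{kH\le t}\sigma_H^+(t-kH)\|\epsilon_k\|. \tag{4.18}$$

Taking $\epsilon_k=0$ proves (b).

In (c), the closed loop is well defined, because $w[kH]$ depends only on the inputs on $[0,kH)$ and the samples in $(0,kH]$. Take $\epsilon_k=w[kH]-u[kH]$ and insert (2.10) into (4.18). Hölder's inequality gives

$$\frac{r^3}{h^2}+\frac{s^3}{H^2}\ge\frac{(r+s)^3}{(h+H)^2},\qquad r,s\ge0, \tag{4.19}$$

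with equality when $r/h=s/H$. Hence $\sigma_h^+(r)\sigma_H^+(s)\le\sigma_{h+H}^+(r+s)$, with a larger $C$ on the right, and (2.12) follows. The same argument applies to $K_k^N$ on $[0,NH)$. ◁

**Proof of Theorem 2.3:** (a) Let $T\in[t_n,t_{n+1})$. Solve (2.6) with the measurements of $u$ and with $w_0=u_0+\epsilon\phi_n$, where $\epsilon>0$. Put $\tilde u_0=w_0+g_n$.

The difference $e=\tilde u-u$ solves (4.1), starts in $E_{n+1}\setminus\{0\}$, and has $n$ vanishing point samples. By Proposition 4.2(a), $\|e[0]\|\le C_n\epsilon$. By Proposition 4.2(c), $e[t_n]$ does not change sign and

$$|\langle e[t_n],\phi_0\rangle|\ge\exp\big(-\Gamma(0,t_n)-C(n+1)^2\big)\|e[0]\|. \tag{4.20}$$

Lemma 4.1(a) with $m=1$ carries this bound from $t_n$ to $T$.

(b) Let $u$ be a solution with any held input, and let $0\le k\le N$. Apply (4.15) to $u$ and the zero solution. Choose a unit vector $\zeta\in E_{N-k+1}$ whose $N-k$ adjoint mean samples vanish. All input terms then disappear when (4.15) is iterated. For a suitable sign of $\zeta$, Proposition 4.2(c) shows that $z=\hat S_{N-k}\cdots\hat S_1\zeta$ satisfies

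$$z\ge0,\qquad\langle z,\phi_0\rangle\ge\sigma_H^-(T-kH),\qquad\|u[T]\|\ge|\langle u[kH],z\rangle|. \tag{4.21}$$

The case $k=0$ proves (b).

(c) Choose $k\in\{1,\dots,N\}$ with $|kH-hT/(h+H)|\le H$. Let $n$ be the number of sampling times in $(0,(k-1)H]$. Apply the construction in (a) to the zero solution with zero input. It gives an arbitrarily small $u_0\ne0$ whose uncontrolled solution has $n$ vanishing samples and satisfies (4.20).

By induction, the controller applies $U_0=\dots=U_{k-1}=0$. So the closed-loop solution coincides with the uncontrolled one on $[0,kH]$. Since $H\le kH-t_n\le H+h$, Lemma 4.1(b) with $m=1$ gives, for one choice of sign,

$$\pm u[kH]\ge C^{-1}\sigma_h^-(t_n)\|u_0\|\,\phi_0.$$

Whatever inputs follow, (4.21) yields

$$\|u[T]\|\ge C^{-1}\sigma_h^-(t_n)\,\sigma_H^-(T-kH)\|u_0\|.$$

Up to bounded terms, $t_n=hT/(h+H)$ and $T-kH=HT/(h+H)$. This is the case of equality in (4.19), and (c) follows. ◁

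**Proof of Corollary 2.4:** (a) Let $\kappa'=\kappa+1$. For $\ell\in\{h,H\}$, there are $M_0$ and $s_0$ such that $\sigma_\ell^+(s)\le M_0e^{-\kappa's}$ for all $s\ge0$ and $\sigma_\ell^+(s)\le e^{-\kappa's}$ for $s\ge s_0$. Choose $N$ with $N\min(\delta,H)\ge s_0$.

If $r<r'$ are consecutive restart times, Theorem 2.1 gives

$$\|(w-u)[r']\|\le e^{-\kappa'(r'-r)}\|(w-u)[r]\|+M_0\sup_{r\le s\le r'}e^{-\kappa'(r'-s)}\omega(s). \tag{4.22}$$

At intermediate times the same bound holds with an extra factor $M_0$ in the first term. Iterating and summing a geometric series gives the observer estimate with rate $\kappa$.

For the feedback, split any composition of one-step maps into complete blocks of length $N$ and at most two incomplete ones. By (4.17), its Lipschitz constant is at most $M_0^2e^{-\kappa'(l-k)H}$. The proof of (4.18) then applies with the kernel $Me^{-\kappa s}$, and both feedback estimates follow.

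(b) Consider one block, which we may take to start at $0$, and a time $t\le t_N$ by which $n$ samples have been taken. Let $\varepsilon\le1$, and let $e$ be the difference between a solution of the modified model and a solution of the modified plant with the same input. Gronwall's inequality and (4.2) bound $\sup_{[0,t]}\|e\|$ and $\max_{1\le j\le n}\|e[t_j]\|_{C^1}$ by $C_N(\|e[0]\|+\sup_{[0,t]}\|v\|)$.

Since $|\langle\chi,g\rangle-g(0)|\le\varepsilon\|g\|_{C^1}$, the two modifications act on the error equation as an additional source and an additional noise. Their size is at most

$$C_N\varepsilon\Big(\|e[0]\|+\sup_{[0,t]}\|v\|\Big). \tag{4.23}$$

For $v=0$ and $e[0]\in E_n$, Proposition 4.2(a) therefore gives

$$\max_{1\le j\le n}|\langle\chi,e[t_j]\rangle|\ge(C_N^{-1}-C_N\varepsilon)\|e[0]\|.$$

For small $\varepsilon$, fact (I) shows that the modified equations (2.6) have a unique solution.

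For the corresponding error, $e[0]\in w_0-u_0+E_n$. Proposition 4.2(a) and (4.23) then give, for small $\varepsilon$,

$$\|e[0]\|\le C_N\Big(\|w_0-u_0\|+\sup_{[0,t]}\omega\Big).$$

Repeat the proof of Theorem 2.1 with the additional terms (4.23). The contraction factor in (4.22) increases by at most $C_N\varepsilon$, and the other constants remain bounded. For small $\varepsilon$, this factor is at most $e^{-(\kappa+1/2)(r'-r)}$, and we conclude as in (a). ◁

## 5. Concluding Remarks

For 1-D reaction-diffusion equations with a known, local, globally Lipschitz reaction term, one sampled boundary sensor and one held boundary actuator suffice for global estimation and stabilization. There is no maximal sampling period and no maximal Lipschitz constant. The optimal decay is $\exp(-p\pi^2t^3/(3\ell^2)+O(t^2))$, and under output feedback the two periods add: $\ell=h+H$.

Large values of $R$, $h$ and $H$ do affect the constant $C$, and hence the overshoot and the noise gain. We have not tried to optimize it. For nonlinear $f$, the feedback that is optimal for all times is obtained as a subsequential limit, and we have not proved that the full sequence $K_k^N$ converges. The observer and the finite-horizon feedbacks involve no such limit.

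Robin conditions and nonlinearities that depend on $u_x$ are not covered. They would require substitutes for the character estimate in Lemma 4.1 and for the comparison (4.5), respectively.
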